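\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\px}{\partial_x}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On the optimal unidirectional approximation to the water wave equations with the Coriolis effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study irrotational water waves in the equatorial $f$-plane, with amplitude parameter $\e$ and shallowness parameter $\mu$. Chen, Gui and Liu showed that the rotation-Camassa-Holm (R-CH) equation approximates the rotation-Green-Naghdi (R-GN) equations with error $O(\mu^2t)$ when $\e=O(\sqrt\mu)$. We take the full Euler equations as the reference system and allow large amplitudes. For $\mu\le\e\le1$ we construct a local scalar equation whose error is $O(\mu\e^2)$, uniformly over times of order $1/\e$. This order is optimal: a generic localized wave emits a backward shelf of height $\mu\e^2$, which no local unidirectional model can reproduce. We also prove that the R-GN and R-CH equations approximate the Euler equations with error $O(\mu^2t)$, as those authors expected.
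\end{abstract}

\section{Introduction}

Equations such as those of Korteweg-de Vries (KdV) and Camassa-Holm (CH) describe a shallow-water wave by one unknown, from which the surface and the velocity are recovered by local formulas. The accuracy of this description depends on
\[
\e=\frac a{h_0},\qquad \mu=\frac{h_0^2}{L_0^2},
\]
where $a$, $h_0$ and $L_0$ are the amplitude, the depth and the wavelength. The purpose of this paper is to find the best accuracy that such a model can have.

We work near the Equator, in the $f$-plane approximation. With $h=1+\e\eta$, the dimensionless Euler equations for an irrotational flow are (see \cite{GLS})
\begin{equation}\label{euler}
\begin{cases}
\mathsf u_t+\e(\mathsf u\mathsf u_x+\mathsf w\mathsf u_z)+2\Omega\mathsf w=-P_x,&0<z<h,\\
\mu\big(\mathsf w_t+\e(\mathsf u\mathsf w_x+\mathsf w\mathsf w_z)\big)-2\Omega\mathsf u=-P_z,&0<z<h,\\
\mathsf u_x+\mathsf w_z=0,\quad \mathsf u_z=\mu\mathsf w_x,&0<z<h,\\
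P=\eta,\quad \mathsf w=\eta_t+\e\mathsf u\eta_x,&z=h,\\
\mathsf w=0,&z=0.
\end{cases}
\end{equation}
The rotation rate $\Omega\in\R$ is fixed, and $\Omega=0$ is the classical problem. The flow is determined by $Y=(\eta,u)$, where $u=h^{-1}\int_0^h\mathsf u\,dz$. Dropping terms of order $\mu^2$ gives the R-GN equations
\begin{equation}\label{rgn}
\begin{cases}
\eta_t+(hu)_x=0,\\
u_t+\eta_x+\e uu_x+2\Omega\eta_t=\frac{\mu}{3h}\big(h^3(u_{xt}+\e uu_{xx}-\e u_x^2)\big)_x.
\end{cases}
\end{equation}
In the CH regime $\e=O(\sqrt\mu)$, right-going waves are modeled by the R-CH equation \cite{CGL,GLS}
\begin{equation}\label{rch}
w_t-\beta\mu w_{xxt}+(c+3\alpha\e w+\omega_1\e^2w^2+\omega_2\e^3w^3)w_x-\beta_0\mu w_{xxx}
=\alpha\beta\e\mu(2w_xw_{xx}+ww_{xxx}),
\end{equation}
where
\begin{gather*}
c=\sqrt{1+\Omega^2}-\Omega,\qquad \alpha=\frac{c^2}{1+c^2},\qquad
\beta=\frac{10\alpha-6\alpha^2-1}{6},\qquad \beta_0=c\Big(\beta-\frac\alpha3\Big),\\
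\omega_1=-\frac{3\alpha(2\alpha-1)(3\alpha-2)}{2c},\qquad
\omega_2=\frac{\alpha(2\alpha-1)^2(3\alpha-2)(9\alpha-1)}{2c^2}.
\end{gather*}

For $\Omega=0$, the Green-Naghdi equations were justified in \cite{AL}. Constantin and Lannes \cite{CL} justified the CH equation in the CH regime, with error $O(\mu^2t)$ for $t\le T/\e$; see \cite{Du} for internal waves. Emerald \cite{Em} obtained the error $O(\mu\e t)$ for the Whitham equation and all $\e\le1$. In the KdV regime $\e=\mu$, Wright \cite{Wr} improved the KdV approximation by means of additional linear equations. Scalar models for larger amplitudes have been derived formally in \cite{LLL,Qu}.

For $\Omega\neq0$, Chen, Gui and Liu \cite[Theorem 5.1]{CGL} proved that \eqref{rch} approximates \eqref{rgn} with error $O(\mu^2t)$ in the CH regime. They left open the corresponding estimates for \eqref{euler}. The well-posedness theory of Melinand \cite{Me} concerns rotation about the vertical axis, whereas here the axis is horizontal.

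We prove both of these expected estimates in Theorems \ref{thm-gn} and \ref{thm-ch}. Our main result, Theorem \ref{thm-main}, removes the growth of the error in time as well as the restriction to the CH regime. It gives a local scalar equation for $u$, and a local formula for $\eta$, such that the solution $(\underline\eta,\underline u)$ of \eqref{euler} with the same data satisfies
\begin{equation}\label{intro-main}
\|(\underline\eta-\eta,\underline u-u)(t)\|_{L^\infty}\le C\mu\e^2\min\{t,1\},
\qquad \mu\le\e\le1,\quad 0\le t\le T/\e,
\end{equation}
for small $\mu$. At time $T/\e$, the earlier bound $\mu^2t$ is thus improved from $\mu^{3/2}$ to $\mu^2$ when $\e=\sqrt\mu$, and from $\mu$ to $\mu^3$ when $\e=\mu$. The gain over the bound $\mu\e t$ is a factor $\e^2$. For $\e\ge\sqrt\mu$, estimate \eqref{intro-main} is achieved by an explicit third-order equation, the fully nonlinear R-CH equation \eqref{fn}. All scalings $\e=\mu^k$ with $k>1$ are covered too, on the time scale $1/\mu$.

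The order $\mu\e^2$ is optimal. Compactly supported data split into two waves, and Theorem \ref{thm-shelf} shows that the solution between them is a shelf whose height is an explicit multiple of $\mu\e^2$. We deduce in Theorem \ref{thm-lower} that no local unidirectional model has error $o(\mu\e^2)$, whatever its evolution equation. In particular, an estimate $O(\mu^2t)$ for such a model is possible only in the CH regime. To our knowledge, both \eqref{intro-main} and the lower bound are new even for $\Omega=0$.

Several ingredients come from earlier work. Expressing one unknown in terms of the other is Whitham's method \cite{Wh}, used also in \cite{CGL,CL,GPR}. The formal sign of the shelf is known for $\Omega=0$: an antiderivative of $\eta_x^3$ appears in third-order expansions, see \cite{BM,BS}. Transport correctors are used in \cite{Du,Wr}. Our energy estimates adapt the good-unknown method of \cite{AL,La} to the Coriolis term.

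The paper is arranged as follows. Section \ref{s-der} derives the scalar equations. Section \ref{s-lwp} establishes well-posedness for them and for \eqref{euler}. The error estimates are proved in Section \ref{s-just}, and their optimality in Section \ref{s-opt}.

\section{Derivation of the fully nonlinear rotation-Camassa-Holm equation}\label{s-der}

Throughout, $J\ge3$ is a fixed integer and $0<\e,\mu\le1$. The choice $J=3$ suffices for \eqref{intro-main}. Unless another norm is named, ``bounded'' and $O(\rho)$ refer to $H^r(\R)$, uniformly in $t,\e,\mu$. Each of the finitely many steps below lowers $r$ by an amount depending only on $J$. The number $D=D(J)$ in the statements exceeds the total loss.

\subsection{The shallow-water expansion}

Write $(\mathsf u,\mathsf w)=(\Psi_z,-\Psi_x)$ with $\Psi|_{z=0}=0$. Then $\mu\Psi_{xx}+\Psi_{zz}=0$ and $m:=\Psi|_{z=h}=hu$. The function
\[
v=(\Psi_z-\mu h_x\Psi_x)|_{z=h}
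\]
is the derivative of the surface trace of the velocity potential. Let $\K=\K[\e\eta]$ be the map $v\mapsto m$. The surface values of $\mathsf w$ and $\mathsf u$ are
\[
W=\frac{\e\eta_xv-m_x}{1+\mu\e^2\eta_x^2},\qquad V=v-\e\mu\eta_xW.
\]
The Coriolis terms in \eqref{euler} equal $-2\Omega\nabla\Psi$, so they only replace $P$ by $P-2\Omega\Psi$. By Bernoulli's law, \eqref{euler} is therefore equivalent to the following system for $U=(\eta,v)$:
\begin{equation}\label{ww}
U_t+\px F(U)=0,\qquad F(U)=\big(m,\ \eta-2\Omega m+\e\cB\big),\qquad m=\K v,
\end{equation}
where
\[
\cB=\frac{v^2}2-\frac\mu2\,\frac{(\e\eta_xv-m_x)^2}{1+\mu\e^2\eta_x^2}.
\]

\begin{definition}
An expression $G[Y]$ has weight $k$ if it is a polynomial in $Y_x,Y_{xx},\dots$, with coefficients smooth in $Y$, and each monomial contains exactly $k$ derivatives. Its linear and quadratic parts are those of its Taylor expansion at $Y\equiv0$. We put $G^\e[Y]=\e^{-1}G[\e Y]$.
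\end{definition}

The parameter $\e$ can be scaled out, so we take $\e=1$ until the end of Section \ref{ss-red}. Set $g=1-2\Omega u$ and define
\begin{equation}\label{psi}
\Psi_0=uz,\qquad \partial_z^2\Psi_j=-\px^2\Psi_{j-1},\qquad \Psi_j|_{z=0}=\Psi_j|_{z=h}=0\quad(j\ge1).
\end{equation}
Formally $v=\sum\mu^jv_j$, where $v_0=u$ and $v_j=(\partial_z\Psi_j-h_x\px\Psi_{j-1})|_{z=h}$ has weight $2j$. Insert this series and $m=hu$ in \eqref{ww}. Since $v_0=u$, we can solve for $Y_t$ order by order. Modulo $\mu^{J+1}$ we obtain
\begin{equation}\label{hier}
Y_t=\F[Y]:=\sum_{j=0}^J\mu^j\F_j[Y],\qquad \F_0=-\px\big(hu,\ \tfrac12u^2+gh\big),
\end{equation}
where $\F_j$ has weight $2j+1$.

We have $v_1=-\frac1{3h}(h^3u_x)_x$ and $\cB=\frac12u^2+\mu(uv_1-\frac12h^2u_x^2)$ modulo $\mu^2$. When $h_t+(hu)_x=0$,
\[
\partial_tv_1+\px\big(uv_1-\tfrac12h^2u_x^2\big)=-\mathcal Q,\qquad
\mathcal Q:=\frac1{3h}\big(h^3(u_{xt}+uu_{xx}-u_x^2)\big)_x.
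\]
Hence $\F_1=(0,\mathcal Q)$, with $u_t$ replaced by the second component of $\F_0$.

\subsection{The unidirectional reduction}\label{ss-red}

Define $H(u)$ by $H'=H/p$ and $H(0)=1$, where $p,q>0$ are determined by
\[
pq=gH,\qquad q-p=2\Omega H.
\]
Let $\cI\ni0$ be the maximal open interval on which $H$ exists and $H,g>0$. Put $n=p/(p+q)$ and $\lambda=u+p$. At $u=0$ we have $p=c$, $q=1/c$ and $n=\alpha$. Differentiating the defining relations gives
\begin{equation}\label{ode}
p'=3n-1,\qquad \lambda'=3n,\qquad pn'=-n(2n-1)(3n-2).
\end{equation}

\begin{theorem}\label{thm-nf}
For $1\le j\le J$ there are expressions $\theta_j[u]$ of weight $2j$ and $N_j[u]$, $f_j[u]$ of weight $2j+1$, with coefficients smooth on $\cI$, with the following properties. The $f_j$ have no linear or quadratic part, and
\[
\cH[u]=H(u)-1+\sum_{j=1}^J\mu^j\theta_j,\qquad \cN[u]=\lambda(u)u_x+\sum_{j=1}^J\mu^jN_j
\]
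satisfy
\begin{equation}\label{nf}
\F\big[\cH[u],u\big]+\big(d\cH[u]\,\cN[u],\ \cN[u]\big)=\sum_{j=1}^J\mu^jf_j\,(H,-q)\pmod{\mu^{J+1}}.
\end{equation}
At first order,
\[
\theta_1=a_1u_{xx}+a_2u_x^2,\qquad N_1=A_1u_{xxx}+A_2u_xu_{xx}+A_3u_x^3,\qquad f_1=\kappa u_x^3,
\]
where
\begin{gather*}
a_1=-\frac{H^3n}{3p},\qquad a_2=\frac{H^3n(3n^2-4n-3)}{6p^2},\qquad \kappa=\frac{H^2n^3(2-n)}{p^2}>0,\\
A_1=\frac{H^2pn}3,\qquad A_2=\frac{H^2n}3(4+17n-9n^2),\\
A_3=\frac{H^2n}{6p}(54n^4-153n^3+98n^2+9n+6).
\end{gather*}
\end{theorem}

\begin{proof}
At order $\mu^0$, \eqref{nf} holds by the definition of $H$. Let $\partial_t$ denote differentiation along $u_t=-\lambda u_x$. At order $\mu^j$, \eqref{nf} reads
\[
\frac HpN_j-\partial_t\theta_j-(u\theta_j)_x+G_j=Hf_j,\qquad N_j-(g\theta_j)_x+\tilde G_j=-qf_j.
\]
Here $G_j$ and $\tilde G_j$ have weight $2j+1$ and are known from the previous steps. We use the second equation to define $N_j$. The first then becomes
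\begin{equation}\label{homol}
\mathcal L\theta_j+H\tilde G_j-pG_j=-H(p+q)f_j,
\end{equation}
where
\[
\mathcal L\theta=p(\partial_t+\lambda\px)\theta-p(p+q)\theta_x+qu_x\theta .
\]
For any choice of $\theta_j$, equation \eqref{homol} defines $f_j$.

The operator $\mathcal L$ equals $-(1+c^2)\px$ plus terms that raise the degree in $u$. Both $\px^{2j+1}u$ and $\px^ku\,\px^lu$ with $k+l=2j+1$ are total derivatives. We can therefore choose first the linear part and then the quadratic part of $\theta_j$ so that those parts of $f_j$ vanish.

For $j=1$ we have $G_1=0$ and $H\tilde G_1=-\frac13\big(H^3(pu_{xx}+(1+3n)u_x^2)\big)_x$. Also
\[
(\partial_t+\lambda\px)u_x=-3nu_x^2,\qquad (\partial_t+\lambda\px)u_{xx}=-9nu_xu_{xx}-3n'u_x^3 .
\]
The coefficients of $u_{xxx}$, $u_xu_{xx}$ and $u_x^3$ on the left of \eqref{homol} are thus
\begin{align*}
&-p(p+q)a_1-\tfrac13H^3p,\\
&(q-9np)a_1-p(p+q)(a_1'+2a_2)-\tfrac13H^3(4+9n),\\
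&-3pn'a_1+(q-6np)a_2-p(p+q)a_2'-\tfrac13\big(H^3(1+3n)\big)'.
\end{align*}
By \eqref{ode}, the first two vanish for the stated $a_1$ and $a_2$. The third then equals
\[
-\frac{H^3}{3p}\Big(pn'+(1+n)(3n^2-4n-3)+3+9n\Big)=-\frac{H^3n^2(2-n)}p=-H(p+q)\kappa .
\]
Expanding $N_1=(g\theta_1)_x-\tilde G_1-q\kappa u_x^3$ gives $A_1$, $A_2$ and $A_3$.
\end{proof}

The remainder in \eqref{nf} is cubic and points along $(H,-q)$, the left-going eigenvector of the shallow-water system. This is why it will not accumulate in time.

\subsection{The scalar equations}

We now restore $\e$, and evaluate $H,\lambda,A_i,\dots$ at $\e u$. Our first model is
\begin{equation}\label{model}
\big(1+(-\mu\px^2)^{J+1}\big)u_t+\cN^\e[u]=0,\qquad \eta=\cH^\e[u].
\end{equation}
The second is the \emph{fully nonlinear R-CH equation}
\begin{equation}\label{fn}
(1-\beta_*\mu\px^2)(u_t+\lambda u_x)+\mu\big(A_1u_{xxx}+\e A_2u_xu_{xx}+\e^2A_3u_x^3\big)=0,
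\end{equation}
with $\beta_*=\frac13\alpha(2-\alpha)+\frac1{15}$, together with
\begin{equation}\label{fn-eta}
\eta=\frac{H-1}\e+\mu(a_1u_{xx}+\e a_2u_x^2)+\frac{\alpha(\alpha-3\beta_*)}{9c}\mu^2\px^4u .
\end{equation}
For $\Omega=0$ one has $p=1+\e u/2$, and \eqref{fn} becomes
\[
\Big(1-\frac{19}{60}\mu\px^2\Big)\Big(u_t+u_x+\frac32\e uu_x\Big)
+\mu\Big(\frac16p^5u_{xxx}+\frac{41}{24}\e p^4u_xu_{xx}+\frac{77}{48}\e^2p^3u_x^3\Big)=0 .
\]

Finally, for arbitrary $\beta>0$ and $\ell\in\R$, consider $u=w+\ell\mu w_{xx}$, where
\begin{equation}\label{family}
w_t-\beta\mu w_{xxt}+(c+3\alpha\e w+\omega_1\e^2w^2+\omega_2\e^3w^3)w_x-\beta_0\mu w_{xxx}
=\e\mu(\gamma ww_{xxx}+\delta w_xw_{xx})
\end{equation}
and
\[
\beta_0=c\beta-A_1(0),\qquad \gamma=3\alpha\beta-A_1'(0),\qquad \delta=9\alpha\beta+6\alpha\ell-A_2(0).
\]
Note that $A_1(0)=c\alpha/3$ and $A_1'(0)=\frac\alpha3(10\alpha-6\alpha^2-1)$. The case $\ell=0$ is the family of \cite[Theorem 2.1]{CGL}. The R-CH equation \eqref{rch} corresponds to $\beta=\frac16(10\alpha-6\alpha^2-1)$, assumed positive as in \cite{CGL}, and $\ell=\frac1{12}(8\alpha^2-12\alpha+5)$.

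\begin{lemma}\label{lem-defect}
For bounded solutions with $\e u$ in a compact subset of $\cI$, the defect $\mathfrak d=u_t+\cN^\e[u]$ satisfies the following.

(i) For \eqref{model}, $\mathfrak d=O(\mu^{J+1})$.

(ii) For \eqref{fn}--\eqref{fn-eta}, the functions $\mathfrak d$, $\eta-\cH^\e[u]$ and $\partial_t(\eta-\cH^\e[u])$ are $O(\mu^2(\e+\mu))$.

(iii) For \eqref{family}, $\mathfrak d=\frac{c\alpha}3(\beta_*-\beta)\mu^2\px^5u+O(\e^4+\mu\e^2+\mu^2\e+\mu^3)$.
\end{lemma}

\begin{proof}
Part (i) holds because $u_t$ is bounded.

Let $i\xi\varsigma$ be the symbol of the linear part of $\cN$. By the linear part of \eqref{nf}, the linear part of $\cH$ has symbol $1/\varsigma$, and
\[
\sqrt\mu\,\xi\coth(\sqrt\mu\,\xi)\,\varsigma^2+2\Omega\varsigma=1,
\]
both modulo $\mu^{J+1}$. Since $k\coth k=1+k^2/3-k^4/45+\cdots$, we find
\[
\varsigma=c\Big(1-\frac\alpha3\mu\xi^2+\frac{\alpha\beta_*}3\mu^2\xi^4+\cdots\Big).
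\]
So $N_2$ and $\theta_2$ have linear parts $\beta_*A_1(0)\px^5u$ and $\frac{\alpha(\alpha-3\beta_*)}{9c}\px^4u$. Expanding $(1-\beta_*\mu\px^2)^{-1}$ gives (ii).

For (iii) we compute modulo the stated remainder. By \eqref{ode}, $\lambda''(0)=2\omega_1$ and $\lambda'''(0)=6\omega_2$. Hence \eqref{family} yields
\begin{multline*}
w_t+\lambda(\e w)w_x+\mu A_1(0)(1+\beta\mu\px^2)w_{xxx}\\
+\e\mu\big((3\alpha\beta-\gamma)ww_{xxx}+(9\alpha\beta-\delta)w_xw_{xx}\big)=0.
\end{multline*}
Moreover,
\[
u_t+\lambda(\e u)u_x=(1+\ell\mu\px^2)\big(w_t+\lambda(\e w)w_x\big)-6\alpha\ell\e\mu w_xw_{xx}.
\]
The definitions of $\gamma$ and $\delta$ now give (iii).
\end{proof}

\section{Local well-posedness}\label{s-lwp}

All three scalar equations have the form
\begin{equation}\label{scalar}
\big(1+b(-\mu\px^2)^k\big)u_t+\sum_{j=0}^k\mu^jM_j^\e[u]=0,
\end{equation}
where $b>0$, $k\ge1$, and $M_j$ has weight $2j+1$ with coefficients smooth on $\cI$.

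\begin{theorem}\label{thm-scalar}
Let $s\ge2k+4$ be an integer. Let $u_0$ be bounded in $H^{s+k}$, with $\e u_0$ taking values in a fixed compact subset of $\cI$. Then \eqref{scalar} has a unique solution on $[0,T/\e]$, with $T>0$ independent of $\e$ and $\mu$. It is uniformly bounded in $H^s$, and $\e u$ stays in a fixed compact subset of $\cI$.
\end{theorem}

\begin{proof}
The energy $E=\sum_{i\le s}(\|\px^iu\|_{L^2}^2+b\mu^k\|\px^{i+k}u\|_{L^2}^2)$ controls $\mu^j\|u\|_{H^{s+j}}^2$ for $j\le k$. Its derivative is a sum of terms $\mu^j\e^{-2}\int G[\e u]\,dx$, where $G$ has weight $2(i+j)+1$.

Suppose that the highest derivative in a monomial of $G$ occurs only once. If its order is one, the integral vanishes. Otherwise an integration by parts lowers that order. We may thus assume that the highest derivative occurs at least twice, so its order is at most $s+j$. Since the weight is odd, there is a third differentiated factor, which supplies a factor $\e$. All factors but the two highest have order at most $(2s+2k+1)/3\le s-1$, and are bounded in $L^\infty$. Hence
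\[
E'\le\e C(E)E,\qquad \|\e u_t\|_{L^\infty}\le\e C(E).
\]
The same bounds hold for the Friedrichs approximations with a sharp frequency cutoff, and existence follows by compactness. The difference of two solutions satisfies a linear equation of order $2k+1$. Pairing this equation with the difference and integrating by parts gives a Gronwall inequality in $H^k$, and hence uniqueness.
\end{proof}

The rest of the section is devoted to the following result for \eqref{ww}.

\begin{theorem}\label{thm-ww}
Let $s\ge30$ be an integer and $M,b_0,T>0$. There are $\mu_0,\sigma,C>0$ with the following property. Let $\mu\le\mu_0$ and $t_1\le T/\e$, and let $U^a=(\eta^a,v^a)$ satisfy, on $[0,t_1]$,
\[
\|U^a\|_{H^{s+20}}\le M,\quad \min\{1+\e\eta^a,\,1-2\Omega\e v^a\}\ge b_0,\quad
\|U^a_t+\px F(U^a)\|_{H^{s+2}}\le\rho .
\]
If $\min\{\e,\rho\}\,t_1\le\sigma$, then \eqref{ww} has a unique solution $U\in C([0,t_1];H^{s+15})$ of positive depth with $U(0)=U^a(0)$. Moreover,
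\[
\|U(t)\|_{H^{s+15}}\le C,\qquad \|(U-U^a)(t)\|_{H^s}\le C\rho t .
\]
\end{theorem}

Taking $U^a$ constant in time gives existence for general data on the time scale $1/\e$.

\subsection{The operator $\K$}

Write $|f|_r=\|(1-\mu\px^2)^{r/2}f\|_{L^2}$ and let $(\cdot,\cdot)$ be the $L^2$ product. Uniformly in $\mu$,
\begin{equation}\label{norms}
\sqrt\mu\,|f_x|_{r-1}\le|f|_r,\qquad \|f\|_{H^k}\le C\big(|f|_{-1}+|\px^{k+1}f|_{-1}\big).
\end{equation}
Multiplication by a $W^{1,\infty}$ function is uniformly bounded for $|\cdot|_{\pm1/2}$, by interpolation.

The usual Dirichlet-Neumann operator is $\psi\mapsto-\mu\px\K\psi_x$. We use two known facts about it \cite[Chapter 3]{La}. The first is the formula for the derivative with respect to $\eta$ \cite[Theorem 3.21]{La}, which here reads
\begin{equation}\label{shape}
d\K(\zeta)v=\e V\zeta-\e\mu\K\px(W\zeta).
\end{equation}
The second concerns fixed $\e,\mu$ and $k\ge3$. The map $(\eta,v)\mapsto\px\K v\in H^{k-1}$ is Lipschitz on bounded subsets of $H^k\times H^{k-1}$ on which $h$ has a positive lower bound.

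\begin{lemma}\label{lem-K}
Let $h\ge b_0/4$. The operator $\K$ is symmetric, and for $j\ge0$ and $0\le r\le1$,
\begin{gather}
C^{-1}|\chi|_{-1/2}^2\le(\K\chi,\chi)\le C|\chi|_{-1/2}^2,\label{K1}\\
|d^j\K(\zeta_1,\dots,\zeta_j)\chi|_r\le C\e^j\prod_i\|\zeta_i\|_{W^{2,\infty}}\,|\chi|_{r-1},\label{K2}\\
|((a\chi)_x,\K\chi)|\le C\|a\|_{W^{1,\infty}}|\chi|_{-1/2}^2.\label{K3}
\end{gather}
The constants depend only on $j$, $b_0$ and $\|\e\eta\|_{W^{2,\infty}}$.
\end{lemma}

\begin{proof}
Put $z=hy$ and $\nabla^\mu=(\sqrt\mu\,\px,\partial_y)$. Let $\mathfrak H$ be the space of $H^1$ functions on $\R\times(0,1)$ vanishing at $y=0$, with norm $\|\nabla^\mu\Psi\|_{L^2}$. The Dirichlet form becomes
\[
\fb(\Psi,\Psi)=\iint\frac1h\Psi_y^2+\mu h\Big(\Psi_x-\frac{yh_x}h\Psi_y\Big)^2=\iint\nabla^\mu\Psi\cdot\Pi\,\nabla^\mu\Psi .
\]
The matrix $\Pi$ is a smooth function of $(y,h,\sqrt\mu h_x)$ and is uniformly positive. Regard $\fb$ as an operator $\mathfrak H\to\mathfrak H^*$. Green's formula gives
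\[
\K=\tr\,\fb^{-1}\tr^*,
\]
where $\tr$ is the trace at $y=1$. For $\eta=0$, the symbol of $\K$ is $\tanh(\sqrt\mu\xi)/(\sqrt\mu\xi)$. So $\|\tr^*\chi\|_{\mathfrak H^*}$ is uniformly equivalent to $|\chi|_{-1/2}$, which proves \eqref{K1}.

Differentiating $\fb^{-1}$ gives \eqref{K2} for $r=\frac12$, with only $W^{1,\infty}$ norms of the $\zeta_i$. By translation invariance, the commutator of $\px$ with $d^j\K(\zeta_1,\dots,\zeta_j)$ is obtained by differentiating one $\zeta_i$ or by adding the argument $\eta_x$. This gives \eqref{K2} for $r=\frac32$. Duality gives $r=-\frac12$, and interpolation gives the remaining cases.

Finally, if $\Psi=\fb^{-1}\tr^*\chi$, then
\[
((a\chi)_x,\K\chi)=-\fb(\Psi,a\Psi_x)
=\iint\tfrac12\nabla^\mu\Psi\cdot(a\Pi)_x\nabla^\mu\Psi-\nabla^\mu\Psi\cdot\Pi\,(\sqrt\mu a_x\Psi_x,0),
\]
and \eqref{K3} follows.
\end{proof}

Differentiate in $x$ and use \eqref{norms} and Lemma \ref{lem-K}. For integers $k\ge1$ we obtain that
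\begin{equation}\label{smooth}
U\mapsto m,\ V,\ W,\ F(U),\ \K^{-1}v\quad\text{are smooth from }H^{k+4}\text{ to }H^k .
\end{equation}
Their differentials are bounded uniformly in $\e,\mu$ on bounded sets where $h\ge b_0/4$. By scaling, $d^2F=O(\e)$.

\subsection{Linearized analysis}

In this subsection $U$ solves the regularized system
\begin{equation}\label{visc}
U_t+\px F(U)=\nu U_{xx},\qquad 0\le\nu\le\e .
\end{equation}
We assume $h\ge b_0/4$ and
\[
\fa:=1-2\Omega\e V+\e\mu(W_t+\e VW_x)\ge b_0/4 .
\]

\begin{lemma}\label{lem-lin}
Let $\dot U=(\zeta,\dot v)$ satisfy $\dot U_t+\px(dF(U)\dot U)=(R_1,R_2)$, and put $\chi=\dot v-\e\mu(W\zeta)_x$. Then
\begin{equation}\label{good}
\begin{cases}
\zeta_t+\px(\e V\zeta+\K\chi)=S_1:=R_1,\\
\chi_t+\px(\fa\zeta+\e V\chi-2\Omega\K\chi)=S_2:=R_2-\e\mu(WR_1)_x .
\end{cases}
\end{equation}
For any solution of \eqref{good}, the energy $E(\zeta,\chi)=(\fa\zeta,\zeta)+(\K\chi,\chi)$ satisfies
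\begin{equation}\label{energy}
E'\le\e C(\|U\|_{H^{15}})E+2(\fa\zeta,S_1)+2(\K\chi,S_2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{shape}, the variation of $m$ is $\dot m=\K\chi+\e V\zeta$. As a function of $X=(v,\eta_x,m_x)$, the quantity $\cB$ has gradient
\begin{equation}\label{gradB}
\nabla\cB=(V,\ -\e\mu VW,\ \mu W).
\end{equation}
Insert $\dot v=\chi+\e\mu(W\zeta)_x$ and $\zeta_t=R_1-\dot m_x$ in the second linearized equation. The terms in $W\dot m_x$ and $VW\zeta_x$ cancel, leaving \eqref{good}.

In $E'$, the terms $(\fa\zeta,\px\K\chi)$ and $(\K\chi,\px(\fa\zeta))$ cancel, and the Coriolis term $(\K\chi,\px\K\chi)$ vanishes. The remaining terms without sources are at most $C\e E$, by an integration by parts, \eqref{K2} and \eqref{K3}. Here we use that $\fa_t$ and $\fa_x$ are $O(\e)$ in $L^\infty$, which follows from \eqref{smooth} and \eqref{visc}.
\end{proof}

\begin{lemma}\label{lem-diff}
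Let $U$ and $\tilde U$ be bounded in $H^{s+15}$ on $[0,t_1]$, where $s\ge0$ is an integer and $t_1\le T/\e$. Assume that $\tilde h\ge b_0/4$ and $\tilde U(0)=U(0)$. Then
\[
\|(\tilde U-U)(t)\|_{H^s}\le Ct\Big(\nu+\sup_{[0,t]}\|\tilde U_t+\px F(\tilde U)\|_{H^{s+2}}\Big).
\]
\end{lemma}

\begin{proof}
The difference $\dot U=\tilde U-U$ solves the linearized system. Its source consists of the residual of $\tilde U$, the term $-\nu U_{xx}$, and a Taylor remainder. By \eqref{smooth} and interpolation, the $H^{s+2}$ norm of this remainder is at most
\[
C\e\|\dot U\|_{H^{s+7}}^2\le C\e\|\dot U\|_{H^s}\|\dot U\|_{H^{s+14}}\le C\e\|\dot U\|_{H^s}.
\]
Let $Z^2=\sum_{j\le s+1}E(\px^j\zeta,\px^j\chi)$. By \eqref{norms}, $\|\dot U\|_{H^s}\le CZ$. Apply $\px^j$ to \eqref{good}. The commutators carry a factor $\e$ and at most $j$ derivatives of $(\zeta,\chi)$. By \eqref{K2} they are bounded by $C\e Z$, in $L^2$ for the first equation and in $|\cdot|_{-1/2}$ for the second. Now apply \eqref{energy} and Gronwall's inequality.
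\end{proof}

For the next lemma, let $(\zeta,\chi)$ correspond to $\dot U=\px^NU$, and set
\[
\cE_N=\|\eta\|_{L^2}^2+(\K v,v)+E(\zeta,\chi).
\]
By \eqref{norms} and \eqref{K1},
\begin{equation}\label{coerc}
\|\eta\|_{H^N}+\|v\|_{H^{N-1}}+|\px^Nv|_{-1}\le C_*\cE_N^{1/2},\qquad C_*=C_*(N,b_0,\|\e U\|_{H^5}).
\end{equation}

\begin{lemma}\label{lem-high}
For $N\ge31$, smooth solutions of \eqref{visc} satisfy $\cE_N'\le\e C(\|U\|_{H^{N-2}})(1+\cE_N)$.
\end{lemma}

\begin{proof}
By \eqref{shape}, the first two terms of $\cE_N$ have derivative $2(\eta+\e\cB,\eta_t)+2(m,v_t)$. Only the viscous terms contribute to this, so it is at most $C\nu\le C\e$.

Next write
\[
\px^Nm=\K\px^Nv+d\K(\zeta)v+r=\K\chi+\e V\zeta+r .
\]
Both $r$ and $r_x$ are sums of terms $d^j\K(\px^{k_1}\eta,\dots,\px^{k_j}\eta)\px^{k_0}v$ with $j\ge1$, $k_i\le N$ and $\sum k_i\le N+1$. All arguments except the one of highest order are bounded in $H^5$ by $\|U\|_{H^{N-2}}$.

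If $k_0$ is the largest index, we use \eqref{K2} in $L^2$ and \eqref{coerc}. If $k_1$ is the largest, we differentiate \eqref{shape} $j-1$ times with respect to $\eta$. This expresses the term as a sum of terms
\[
\e a\,\px^{k_1}\eta\quad\text{and}\quad\e\mu\,d^i\K(\cdots)\px(a\,\px^{k_1}\eta),\qquad \|a\|_{L^\infty}\le C.
\]
By \eqref{K2} and \eqref{norms}, their $L^2$ norms are at most $C\e\|\eta\|_{H^N}$. Therefore
\[
\|r\|_{H^1}\le C\e\cE_N^{1/2},\qquad\text{and consequently}\qquad \|X\|_{H^{N-1}}\le C\cE_N^{1/2}.
\]

The chain rule gives
\[
\px^N\cB=\nabla\cB\cdot\px^NX+N\pi+\tilde\pi,\qquad \pi=\px(\nabla\cB)\cdot\px^{N-1}X .
\]
The term $\tilde\pi$ involves derivatives of $X$ of order at most $N-2$, so $\|\tilde\pi_x\|_{L^2}\le C\cE_N^{1/2}$. Let $\phi=\px^{N-1}v-\e\mu W\zeta$, so that $\phi_x=\chi$ and $\|\phi\|_{L^2}\le C\cE_N^{1/2}$. By \eqref{gradB}, the terms of $\pi$ containing $\zeta$ cancel:
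\[
\pi=V_x\px^{N-1}v-\e\mu(VW)_x\zeta+\mu W_x\px^Nm=V_x\phi+\mu W_x(\K\chi+r).
\]
Hence $|\pi_x|_{-1/2}\le C\cE_N^{1/2}$.

Applying $\px^N$ to \eqref{visc}, we obtain \eqref{good} with
\begin{align*}
S_1&=-r_x+\nu\zeta_{xx},\\
S_2&=\px(2\Omega r-\e N\pi-\e\tilde\pi)+\nu\chi_{xx}+\nu\e\mu\,\px(2W_x\zeta_x+W_{xx}\zeta).
\end{align*}
The terms without $\nu$ contribute at most $C\e\cE_N$ to \eqref{energy}. Put $E_1=E(\zeta_x,\chi_x)$. By \eqref{K2} and interpolation,
\[
\sqrt\mu\,\|\px\K\chi\|_{L^2}\le C\|\chi\|_{L^2}\le CE^{1/4}(E+E_1)^{1/4}.
\]
After an integration by parts, the terms with $\nu$ therefore contribute at most
\[
-2\nu E_1+C\nu\e E^{1/4}(E+E_1)^{3/4}\le C\e E,
\]
by Young's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm-ww}}

Let $\nu>0$. The map $F$ is locally Lipschitz on $H^k\times H^{k-1}$ for $k\ge3$, so \eqref{visc} is a semilinear parabolic system. Its solution with data $U^a(0)$ is continuous in $H^{s+19}$ and smooth for $t>0$. It continues as long as $\|U\|_{H^{30}}$ and $1/\inf h$ stay bounded.

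Let $M'\ge M+1$, and let $[0,t^*]\subset[0,t_1]$ be the maximal interval on which
\begin{equation}\label{boot}
\|U\|_{H^{30}}\le M',\qquad \min\{h,\,1-2\Omega\e v\}\ge b_0/2 .
\end{equation}
On this interval $\fa=1-2\Omega\e v+O(\mu)\ge b_0/4$ if $\mu_0$ is small. Lemma \ref{lem-high} and \eqref{coerc}, used successively for $N=31,\dots,s+17$, bound $U$ in $H^{s+16}$ uniformly in $\e,\mu,\nu$. Lemma \ref{lem-diff} then gives
\begin{equation}\label{close}
\|(U-U^a)(t)\|_{H^s}\le C(\rho+\nu)t .
\end{equation}

If $\rho t_1\le\sigma$, then \eqref{close} makes both inequalities in \eqref{boot} strict, for small $\sigma$ and $\nu t_1$.

If $\e t_1\le\sigma$, then $\e\|U(t)-U(0)\|_{H^5}\le C(M')\sigma$. For small $\sigma$, the second inequality in \eqref{boot} is thus strict, and the constant $C_*$ for $N=31$ is bounded in terms of $M$ and $b_0$. Lemma \ref{lem-high} also gives $1+\cE_{31}(t)\le2(1+\cE_{31}(0))$. So $\|U\|_{H^{30}}\le C(M,b_0)$. We choose $M'$ larger than this constant, and then choose $\sigma$ and $\mu_0$.

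In both cases $t^*=t_1$. By Lemma \ref{lem-diff}, the solutions form a Cauchy family in $C([0,t_1];H^s)$ as $\nu\to0$. By interpolation they converge in $C([0,t_1];H^{s+15})$. The limit solves \eqref{ww} and satisfies \eqref{close} with $\nu=0$. Uniqueness also follows from Lemma \ref{lem-diff}. \qed

\section{Rigorous justification of the approximations}\label{s-just}

Given an approximation $Y=(\eta,u)$, we denote by $\underline Y=(\underline\eta,\underline u)$ the elevation and mean velocity of the solution of \eqref{euler} with $\underline Y(0)=Y(0)$. As in \cite{CGL}, we use the condition
\begin{equation}\label{nondeg}
\min\{1+\e\eta,\ 1-2\Omega\e u\}\ge b_0>0 .
\end{equation}

\begin{lemma}\label{lem-cons}
Let $Y$ be bounded on $[0,t_1]$, with $t_1\le T/\e$. Assume \eqref{nondeg} and
\[
Y_t=\F^\e[Y]+O(\rho),\qquad \rho\ge\mu^{J+1}.
\]
If $\mu$ and $\min\{\e,\rho\}\,t_1$ are small enough, then $\underline Y$ exists and is bounded on $[0,t_1]$, and
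\[
\underline Y-Y=O(\rho t),\qquad \underline Y_t=\F^\e[\underline Y]+O(\mu^{J+1}).
\]
\end{lemma}

\begin{proof}
The unknowns are related by $U=\Theta(Y)=(\eta,\K^{-1}(hu))$. By \eqref{smooth}, $\Theta$ and $\Theta^{-1}$ are uniformly smooth, with a fixed loss of derivatives.

The function $\sum_{j\le J}\mu^j\Psi_j$ from \eqref{psi} has boundary values $0$ and $hu$. Its image under $\mu\px^2+\partial_z^2$ is $\mu^{J+1}\px^2\Psi_J$. Green's formula therefore gives
\[
\K^{-1}(hu)=\sum_{j\le J}\mu^jv_j^\e-\mu^{J+1}\Big(h_x\px\Psi_J|_{z=h}+\K^{-1}\tr\,\fb^{-1}G\Big),
\]
where $G(x,y)=h\,(\px^2\Psi_J)(x,hy)$. By Poincar\'e's inequality, $L^2$ embeds uniformly in $\mathfrak H^*$. The bracket can be differentiated in $x$ and in $Y$ as in Lemma \ref{lem-K}. Thus $\Theta$ and $d\Theta$ agree with their truncated expansions up to $O(\mu^{J+1})$.

Since $m=hu$ and $\cB$ is a pointwise function of $(v,\eta_x,m_x)$, the definition of $\F$ now gives
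\[
d\Theta(Y)\F^\e[Y]+\px F(\Theta(Y))=O(\mu^{J+1})
\]
for every bounded $Y$ with depth bounded below. Hence $U^a=\Theta(Y)$ has residual $O(\rho)$ in \eqref{ww}, and $v^a=u+O(\mu)$. Apply Theorem \ref{thm-ww} and then $\Theta^{-1}$. The last display, used for $\underline Y$, gives the final assertion.
\end{proof}

In the next three theorems $s\ge0$ is an integer. The constants depend on $s$, $\Omega$, the model and the stated bounds, but not on $\e$ or $\mu$. We begin with the two estimates expected in \cite{CGL}. Solutions of \eqref{rgn} on the time scale $1/\e$ are constructed in \cite[Theorem 4.2]{CGL}.

\begin{theorem}\label{thm-gn}
Let $Y$ be a family of solutions of \eqref{rgn}, bounded in $H^{s+D}$ on $[0,T_0/\e]$ and satisfying \eqref{nondeg}. There are $T,\mu_0,C>0$ such that, for $\mu\le\mu_0$ and all $0<\e\le1$, the solution $\underline Y$ exists on $[0,T/\e]$ and
\[
\|(\underline Y-Y)(t)\|_{H^s}\le C\mu^2t .
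\]
\end{theorem}

\begin{proof}
The inverse of $h-\frac\mu3\px(h^3\px\,\cdot)$ is uniformly bounded on $H^r$ (see \cite{Is} or \cite[Lemma 4.4]{CGL}), so $u_t$ is bounded. Thus $Y_t=\F_0^\e[Y]+O(\mu)$. Substituting this in the right side of \eqref{rgn} gives $Y_t=\F^\e[Y]+O(\mu^2)$. Apply Lemma \ref{lem-cons}.
\end{proof}

\begin{theorem}\label{thm-ch}
Let $\beta>0$, $\ell\in\R$ and $\|w_0\|_{H^{s+D}}\le M$. There are $T,\mu_0,C>0$ such that the following holds for $\mu\le\mu_0$ and $\e\le M\sqrt\mu$. Let $w$ solve \eqref{family} with data $w_0$, and let $u=w+\ell\mu w_{xx}$ and $Y=(\cH^\e[u],u)$. Then $Y$ and $\underline Y$ exist on $[0,T/\e]$, and
\[
\|(\underline Y-Y)(t)\|_{H^s}\le C\mu^2t .
\]
The same holds if terms of size $O(\mu^2)$ are omitted from the expansion of $\cH^\e[u]$.
\end{theorem}

\begin{proof}
Theorem \ref{thm-scalar} provides $w$, and \eqref{nondeg} holds because $\e$ is small. By Theorem \ref{thm-nf} and Lemma \ref{lem-defect}(iii),
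\[
Y_t-\F^\e[Y]=O(\mu\e^2+\mu^2)=O(\mu^2).
\]
Omitted terms change this residual by $O(\mu^2)$. Apply Lemma \ref{lem-cons}.
\end{proof}

We now come to the main result. Estimate \eqref{intro-main} is part (1) with $J=3$.

\begin{theorem}\label{thm-main}
Let $\|u_0\|_{H^{s+D}}\le M$, and let $\e u_0$ take values in a fixed compact subset of $\cI$. There are $T,\mu_0,C>0$ such that the following holds for $\mu\le\mu_0$ and $0\le t\le T/(\e+\mu)$.

(1) If $\mu^{J/3}\le\e\le1$, the solution $Y=(\eta,u)$ of \eqref{model} with data $u_0$ and the Euler solution $\underline Y$ both exist, and
\[
\|(\underline Y-Y)(t)\|_{W^{s,\infty}}\le C\mu\e^2\min\{t,1\}.
\]

(2) For all $0<\e\le1$, the same holds for \eqref{fn}--\eqref{fn-eta}, with the bound
\[
\|(\underline Y-Y)(t)\|_{W^{s,\infty}}\le C\mu(\e^2+\mu)\min\{t,1\}.
\]

Moreover, $T$ can be any number such that, on $[0,T/(\e+\mu)]$, the function $u$ stays bounded in $H^{s+D}$ and $\e u$ stays in a compact subset of $\cI$. Then $\mu_0$ and $C$ depend on $T$ and on these bounds.
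\end{theorem}

\begin{proof}
Theorem \ref{thm-scalar} provides $u$. Let $\rho=\mu^{J+1}$ in case (1) and $\rho=\mu^2(\e+\mu)$ in case (2). Put
\[
\mathbf r=(1,-1/c),\qquad f=\e^{-3}\sum_{j=1}^J\mu^{j-1}f_j[\e u].
\]
By Theorem \ref{thm-nf} and Lemma \ref{lem-defect},
\begin{equation}\label{res}
Y_t-\F^\e[Y]=-\mu\e^2f\,\mathbf r+O(\mu\e^3+\rho).
\end{equation}
Each term of $f$ is a product of three factors $\px^iu$ and a smooth function of $\e u,\e u_x,\dots$. Since $u_t+cu_x=O(\e+\mu)$, it follows that
\begin{equation}\label{L1}
\|f\|_{W^{r,1}}\le C,\qquad \|f_t+cf_x\|_{W^{r,1}}\le C(\e+\mu).
\end{equation}

Let $\varphi$ solve $\varphi_t-c^{-1}\varphi_x=f$ with $\varphi(0)=0$. Clearly $\varphi=O(t)$. We also have
\[
(\partial_t-c^{-1}\px)\Big((c+c^{-1})\varphi-\int_x^\infty f\,dy\Big)=-\int_x^\infty(f_t+cf_y)\,dy .
\]
By \eqref{L1}, this gives $\|\varphi\|_{W^{r,\infty}}\le C(1+(\e+\mu)t)$. On our time interval we thus have
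\begin{equation}\label{phi}
\|\varphi(t)\|_{W^{r,\infty}}\le C\min\{t,1\}.
\end{equation}

Set $Y^\sharp=Y+\mu\e^2\varphi\,\mathbf r$. Then $Y^\sharp-Y=O(\mu\e)$, so $Y^\sharp$ is bounded. It satisfies \eqref{nondeg} for small $\mu$, because $H,g>0$ on $\cI$. The linear part of $\F_0$ is $-\mathcal A\px$, where
\[
\mathcal A=\begin{pmatrix}0&1\\1&-2\Omega\end{pmatrix},\qquad \mathcal A\mathbf r=-c^{-1}\mathbf r .
\]
Every other term of $\F^\e$ carries a factor $\e$ or $\mu$. To bound these terms in $H^r$, note that
\[
(\partial_t-c^{-1}\px)\big((c+c^{-1})\varphi_x+f\big)=f_t+cf_x=O(\e+\mu),
\]
so $\varphi_x$ is bounded in $H^r$. Each monomial of $\F^\e$ contains a differentiated factor. We estimate that factor in $H^r$ and the others in $W^{r,\infty}$, using \eqref{phi}. This gives
\[
\F^\e[Y^\sharp]-\F^\e[Y]=\mu\e^2c^{-1}\varphi_x\,\mathbf r+O\big(\mu\e^2(\e+\mu)\big).
\]
Together with \eqref{res}, we obtain
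\[
Y^\sharp_t-\F^\e[Y^\sharp]=O(\rho^\sharp),\qquad \rho^\sharp=\mu\e^2(\e+\mu)+\rho .
\]

In case (1) we have $\rho\le\mu\e^3$, so $\rho^\sharp t\le C\mu\e^2\min\{t,1\}$. In case (2), $\rho^\sharp t\le C\mu(\e^2+\mu)\min\{t,1\}$. In both cases $\rho^\sharp t\le C\mu$, so Lemma \ref{lem-cons} applies for small $\mu$, without any smallness of $T$. Since $Y^\sharp(0)=Y(0)$, it yields
\[
\underline Y-Y=\mu\e^2\varphi\,\mathbf r+O(\rho^\sharp t).
\]
The theorem follows from \eqref{phi} and the Sobolev embedding.
\end{proof}

\begin{remark}
By Theorem \ref{thm-gn}, for small $T$ these estimates also hold with the R-GN solution in place of $\underline Y$, after adding $C\mu^2t$. This extends the comparison made in \cite[Theorem 5.1]{CGL} to large amplitudes.
\end{remark}

\section{Optimality of the unidirectional approximations}\label{s-opt}

Consider arbitrary data for \eqref{euler}, supported in $[-L,L]$ and bounded in $H^D$. They may depend on $\e$ and $\mu$. Decompose them as
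\[
Y_0=\phi_+\,(1/c,1)+\phi_-\,(-c,1),\qquad\text{and put}\qquad I_\pm=\int_\R(\phi_\pm')^3\,dx .
\]
To leading order, $\phi_+$ and $\phi_-$ travel with speeds $c$ and $-1/c$. Fix a closed rectangle $Q$, with nonempty interior, in the region $\{(t,x):L-t/c<x<ct-L\}$ between the two waves.

\begin{theorem}\label{thm-shelf}
For $\e$ and $\mu$ small, with $\e\ge\mu^{J/3}$, the Euler solution with data $Y_0$ satisfies, uniformly on $Q$,
\begin{align*}
c\,\underline\eta-\underline u&=\mu\e^2\big(\alpha^2(1-\alpha)(2-\alpha)\,I_++O(\e+\mu)\big),\\
c^{-1}\underline\eta+\underline u&=\mu\e^2\big(\alpha(1-\alpha)^2(1+\alpha)\,I_-+O(\e+\mu)\big).
\end{align*}
\end{theorem}

\begin{proof}
Fix $t_0$ larger than all times in $Q$. Regarding $Y_0$ as fixed, we solve $Y_t=\F^\e[Y]$ modulo $\mu^{J+1}$ by a sum $Y=\sum_{j\le J}\mu^jY^j$. Here $Y^0$ solves $Y^0_t=\F_0^\e[Y^0]$ with data $Y_0$. For $j\ge1$, $Y^j$ solves the linearized system with zero data and a source built from the previous terms. These hyperbolic systems are symmetrized by $\operatorname{diag}(1-2\Omega\e u^0,\,1+\e\eta^0)$. So for small $\e$ the $Y^j$ are bounded on $[0,t_0]$, and
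\begin{equation}\label{u0}
u^0=\phi_+(x-ct)+\phi_-(x+t/c)+O(\e).
\end{equation}
By Lemma \ref{lem-cons}, $\underline Y=Y+O(\mu^{J+1})=Y+O(\mu\e^3)$.

Let $\Delta=\eta-\cH^\e[u]$, and expand $\Delta=\sum_{j\le J}\mu^j\Delta^j$ modulo $\mu^{J+1}$. The field $\F_0$ is affine in $\eta$. Hence \eqref{nf} gives, modulo $\mu^{J+1}$,
\begin{equation}\label{Delta}
\Delta_t+(\e u-q)\Delta_x+\e\frac qpu_x\Delta=\mu\e^2\frac{H\kappa}nu_x^3+\mu^2\e^2G+\mu\tilde G .
\end{equation}
Here $G$ and $\tilde G$ are smooth functions of $\e$, $\mu$, $u$, $\Delta$ and $x$-derivatives of $u$ and $\Delta$. The function $\tilde G$ vanishes when $\Delta\equiv0$.

Let $\mathcal T$ be the operator on the left of \eqref{Delta} with $u=u^0$. Let $\Sigma$ be the region swept out by its characteristics issuing from $x>L$. Their speed is $-1/c+O(\e)$, so $\Sigma$ contains a fixed neighborhood of $Q$. All $\Delta^j$ vanish initially for $x>L$. Since $\mathcal T\Delta^0=0$, we have $\Delta^0=0$ in $\Sigma$, and then
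\[
\mathcal T\Delta^1=\e^2\frac{H\kappa}n(u^0_x)^3\quad\text{in }\Sigma .
\]
For $j\ge2$, $\mathcal T\Delta^j$ is $O(\e^2)$ plus terms containing a factor $\px^l\Delta^i$ with $i<j$. By induction, all $\Delta^j$ and their $x$-derivatives are $O(\e^2)$ uniformly in $\Sigma$.

A characteristic ending in $Q$ crosses the whole support of $\phi_+(x-ct)$, at relative speed $c+1/c+O(\e)$. It does not meet the support of $\phi_-(x+t/c)$. Since $c+1/c=c/\alpha$, it follows from \eqref{u0} that
\begin{equation}\label{D1}
c\,\Delta^1=\e^2\kappa(0)I_++O(\e^3)\ \text{ on }Q,\qquad \kappa(0)=\alpha^2(1-\alpha)(2-\alpha).
\end{equation}

The problem is invariant under $(x,u,\Omega)\mapsto(-x,-u,-\Omega)$. This symmetry replaces $c$, $\alpha$, $I_+$ by $1/c$, $1-\alpha$, $I_-$. It gives the same conclusions for a second quantity $\tilde\Delta$, which reduces to $\eta+cu$ when $\e=\mu=0$.

Near $Q$ we have $\Delta^0=\tilde\Delta^0=0$. The first relation makes $\eta^0$ an increasing function of $u^0$, and the second a decreasing one. Both functions vanish at $0$, so $Y^0=0$ there. Consequently, near $Q$,
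\[
\Delta^j=\eta^j-u^j/c+\cdots,\qquad \tilde\Delta^j=\eta^j+cu^j+\cdots,
\]
where each omitted term contains a factor $\px^lu^i$ with $1\le i<j$. By induction, $Y^j=O(\e^2)$ near $Q$. Also $c\eta^1-u^1=c\Delta^1$, so \eqref{D1} gives the first formula. The second follows by symmetry.
\end{proof}

In a local unidirectional model, $\eta$ and $u$ are computed from one smooth function and finitely many of its derivatives, and each derivative comes with at least a factor $\sqrt\mu$. The next definition keeps only this property. It assumes no evolution equation.

\begin{definition}\label{def-local}
A family $(\eta,u)$ is \emph{local and right-going} on $Q$ if there are $k,M\ge1$ and functions $w$ with $\|w\|_{C^{4Jk}(Q)}\le M$ such that
\[
|c\eta-w|+|u-w|\le M\big(\e|w|+\sqrt\mu\,\|w\|_{C^k(Q)}\big)\quad\text{on }Q .
\]
The norms include both $t$- and $x$-derivatives.
\end{definition}

For smooth data this covers the KdV, BBM, CH and R-CH approximations, their local extensions of any order, and the models \eqref{model} and \eqref{fn}--\eqref{fn-eta}.

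\begin{theorem}\label{thm-lower}
In the setting of Theorem \ref{thm-shelf}, assume that $|I_+|$ is bounded away from zero. For every local right-going family $Y$ there is $C>0$ such that, for small $\e$ and $\mu$,
\[
\|\underline Y-Y\|_{L^\infty(Q)}\ge\mu\e^2/C .
\]
\end{theorem}

\begin{proof}
We may assume that the left side is at most $\mu\e^2$. Then $|u|\le C\mu\e^2$ on $Q$, by Theorem \ref{thm-shelf}. Let $\omega=\|w\|_{L^\infty(Q)}$. Interpolation gives
\[
\sqrt\mu\,\|w\|_{C^k(Q)}\le C\sqrt\mu\,\omega^{1-\frac1{4J}}\le C\mu^{1/4}(\omega+\mu^J).
\]
Since $\mu^J\le\mu\e^2$, we obtain
\[
|c\eta-w|+|u-w|\le C(\e+\mu^{1/4})(\omega+\mu\e^2).
\]
This implies first $\omega\le C\mu\e^2$, and then $|c\eta-u|\le C(\e+\mu^{1/4})\mu\e^2$. On the other hand, $|c\underline\eta-\underline u|\ge\mu\e^2/C$ on $Q$ by Theorem \ref{thm-shelf}.
\end{proof}

\begin{remark}
Take $u_0\in C_c^\infty(\R)$ with $\int(u_0')^3\,dx\ne0$. The data in Theorem \ref{thm-main} then have $\phi_+=u_0+O(\e+\mu)$, so the order $\mu\e^2$ is attained. Theorem \ref{thm-lower} applies equally to any other local preparation of the data. In particular, a bound $O(\mu^2t)$ for a local right-going model forces $\e=O(\sqrt\mu)$. Approximations with a nonlocal formula for $\eta$, such as $Y^\sharp$ in the proof of Theorem \ref{thm-main}, are not subject to this bound.
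\end{remark}

Finally, the change of model in Theorem \ref{thm-main} is needed: for R-CH itself the error does grow linearly in time.

\begin{theorem}
In Theorem \ref{thm-ch}, fix $w_0\ne0$, take $Y=(\cH^\e[u],u)$ and assume $\beta\ne\beta_*$. There is $\sigma>0$ such that, for small $\mu$,
\[
\|(\underline Y-Y)(t)\|_{L^\infty}\ge\sigma\mu^2t\qquad\text{if }\ \mu\le\e\le\sigma\sqrt\mu,\quad 0\le t\le\sigma/\e .
\]
For \eqref{rch}, the condition $\beta\ne\beta_*$ reads $20\alpha^2-30\alpha+7\ne0$. It excludes a single, nonzero value of $\Omega$.
\end{theorem}

\begin{proof}
We have $Z:=\underline Y-Y=O(\mu^2t)$ and $u=w_0(x-ct)+O(\e t+\mu)$. In this range, each of $\e^4$, $\mu^2\e$ and $\mu^3$ is at most $\mu\e^2$. Identity \eqref{nf} and Lemmas \ref{lem-defect}(iii) and \ref{lem-cons} give
\[
Z_t+\mathcal AZ_x=\mu^2G(x-ct)+O(\mu\e^2+\mu^2\e t),\qquad
G=\frac{c\alpha}3(\beta-\beta_*)\,w_0^{(5)}\,(1/c,1).
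\]
Since $\mathcal AG=cG$ and $Z(0)=0$, Duhamel's formula yields
\[
Z=\mu^2t\,\big(G(x-ct)+O(\e^2/\mu+\e t)\big).
\]
As $G\not\equiv0$, the result follows for small $\sigma$.
\end{proof}

\end{document}
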